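\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\mathbf b}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\e}{\mathbf e}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Galois Groups of Lacunary Polynomials]
{On the Galois Groups of Lacunary Polynomials\\ with Fixed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

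\begin{document}

\begin{abstract}
Let $k\ge3$, let $c_0,\ldots,c_k$ be nonzero integers, and put
$f(X)=c_0+c_1X^{n_1}+\cdots+c_kX^{n_k}$. We study the Galois group of the
non-cyclotomic part of $f$ as the exponents vary. For coefficients $\pm1$, we
show that it is the full symmetric group for almost all coprime exponents. The
same holds for arbitrary coefficients under a condition on a greatest common
divisor, and without this condition the group almost always contains a
transposition. Amoroso and David (2022) have shown that the order of such a
group grows faster than any power of the degree. Our proof combines a sieve for
double roots modulo small primes with lower bounds for heights.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge3$ be an integer, and let $c_0,\ldots,c_k$ be fixed nonzero integers.
For an integer vector $\bn=(n_1,\ldots,n_k)$ with $0=n_0<n_1<\cdots<n_k$, put
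\[
f_\bn(X)=c_0+c_1X^{n_1}+\cdots+c_kX^{n_k}.
\]
Cyclotomic factors may occur for a positive proportion of the exponents; for
instance, $X+1$ divides $1+X^{n_1}+X^{n_2}+X^{n_3}$ whenever exactly two of the
$n_i$ are odd. Let $g_\bn$ be the quotient of $f_\bn$ by all of its cyclotomic
factors, let $d_\bn$ be the degree of $g_\bn$, and let $G_\bn$ be its Galois
group over $\QQ$. Since a common factor of the exponents makes $g_\bn$ a
polynomial in a power of $X$, we work with the set
\[
\cN(N)=\{\bn:0<n_1<\cdots<n_k\le N,~\gcd(n_1,\ldots,n_k)=1\},
\]
which has $(1+o(1))N^k/(k!\,\zeta(k))$ elements. Our aim is to determine
$G_\bn$ for a typical $\bn\in\cN(N)$.

When the degree is fixed and the coefficients grow, almost every polynomial has
symmetric Galois group by a theorem of van der Waerden~\cite{vdW}; see
also~\cite{Bha}. When the coefficients are chosen at random from a fixed set
and the degree grows, it is shown in~\cite{BKK,BaKo,BrVa}, under various
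hypotheses, that the group almost always contains the alternating group. These
arguments rely on independent random coefficients, and they do not apply to
$f_\bn$, in which only $k$ exponents vary.

For lacunary polynomials, irreducibility is well understood. Developing a method
of Ljunggren~\cite{Lju}, Schinzel~\cite{Sch1,Sch10} has shown that $g_\bn$ is
irreducible for almost all $\bn$. The Galois group is known for many
\emph{trinomials}; see Osada~\cite{Osa}, Cohen, Movahhedi and
Salinier~\cite{CMS}, and the recent work of Garmi~\cite{Gar} on trinomials with
small coefficients. The discriminant of a trinomial is given by a closed
formula, and its multiple roots modulo a prime can be written down. Both
features are lost with four or more terms. In that case, the strongest general
result known to us is due to Amoroso and David~\cite{AmDa2}, who have shown
that the order of the Galois group of a lacunary polynomial grows faster than
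any power of the degree.

We show that the group is almost always as large as possible, provided that
\begin{equation}
\label{eq:gcd}
\gcd\{c_ic_j(n_j-n_i):0\le i<j\le k\}=1.
\end{equation}
In other words, we require that for no prime $p$ the reduction of $f_\bn$
modulo $p$ has the form $X^rh(X^p)$.

\begin{theorem}
\label{thm:Sd}
Let $k\ge3$, and let $c_0,\ldots,c_k$ be nonzero integers. For all
$\bn\in\cN(N)$ that satisfy~\eqref{eq:gcd}, with at most
\[
O\left(\frac{N^k}{\log\log\log N}\right)
\]
exceptions, the polynomial $g_\bn$ is irreducible and $G_\bn$ is the symmetric
group of degree $d_\bn$. The implied constant depends only on $c_0,\ldots,c_k$.
\end{theorem}

If $\kappa_p$ is the number of coefficients that are not divisible by $p$, and
$\kappa_p\ge2$ for every prime $p$, then~\eqref{eq:gcd} holds for a positive
proportion $\prod_p(1-p^{1-\kappa_p})$ of all exponent vectors. When the
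coefficients are $\pm1$, it holds for every $\bn\in\cN(N)$. This gives the
following analogue of van der Waerden's theorem, which covers in particular the
polynomials with coefficients $0$ and $1$ and a prescribed number of terms.

\begin{cor}
\label{cor:pm1}
Fix $k\ge3$ and a choice of signs. The proportion of $\bn\in\cN(N)$ for which
the non-cyclotomic part of
\[
1\pm X^{n_1}\pm\cdots\pm X^{n_k}
\]
is irreducible with full symmetric Galois group is $1+O(1/\log\log\log N)$.
\end{cor}

We do not know whether~\eqref{eq:gcd} can be dropped from
Theorem~\ref{thm:Sd}. However, it is not needed to show that $G_\bn$ lies
outside the alternating group.

\begin{theorem}
\label{thm:transp}
Let $k\ge3$, and let $c_0,\ldots,c_k$ be nonzero integers. For all
$\bn\in\cN(N)$, with at most $O(N^k/\log\log\log N)$ exceptions, the polynomial
$g_\bn$ is irreducible, the group $G_\bn$ contains a transposition, and some
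prime $p\le(\log N)^{1/3}$ divides the discriminant of $f_\bn$ exactly once.
In particular, the discriminants of $f_\bn$ and $g_\bn$ are almost never squares.
\end{theorem}

The transposition comes from a prime $p$ modulo which $f_\bn$ has a single
multiple root. The occurrence of a double root in $\FF_p$ depends only on $\bn$
modulo $p(p-1)$, and it has probability about $1/p$. We show that these events
are nearly independent, although their periods have common factors, and that
further multiple roots in $\overline\FF_p$ are rare. To pass from one
transposition to the symmetric group, we use the idea of Amoroso and
David~\cite{AmDa2} that the roots of a lacunary polynomial have small height
and so must generate large fields. This shows that any blocks formed by the
transpositions are very large. We then show that no inertia group can move such
a block, by means of a bound for the number of multiple roots that is uniform
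over all primes (Lemma~\ref{lem:slab}).

\section{Preliminaries}

\subsection{General notation}

The letters $p,q,\ell$ always denote primes. We write $\varphi$ for the Euler
function, $\tau$ for the divisor function, $t_m(p)$ for the multiplicative
order of $p$ modulo $m$, and
\[
\varrho(n)=\sum_{m\mid n}m^{-1/2},\qquad \e(t)=\exp(2\pi it).
\]
The maximum norm of a vector $\bj$ is $\|\bj\|$, and $h(\alpha)$ is the absolute
logarithmic height of an algebraic number $\alpha$. The \emph{degree} of a
nonzero Laurent polynomial in one variable is the number of its nonzero roots,
counted with multiplicity.

If $\psi$ is a function on $\ZZ^k$ with period $r$ in each variable, then
$\EE\psi$ denotes its mean over a period. Probabilities, variances and
covariances refer to this mean. For $\bth\in(\QQ/\ZZ)^k$ we put
$\widehat\psi(\bth)=\EE\left[\psi(\bn)\e(-\bth\cdot\bn)\right]$, which vanishes
unless $r\bth=\mathbf0$. If $\psi\ge0$ and $r\le N$, then
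\begin{equation}
\label{eq:box}
\sum_{\bn\in[1,N]^k}\psi(\bn)\le(2N)^k\,\EE\psi.
\end{equation}

Constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on $k$ and
$c_0,\ldots,c_k$, and $N$ is assumed to be large in terms of these. We often
drop the subscript $\bn$.

\subsection{Auxiliary results}

We need the following bound of Amoroso and David~\cite[Th\'eor\`eme~1.6]{AmDa1},
which for $r=1$ is due to Dobrowolski~\cite{Dob}.

\begin{lemma}
\label{lem:AD}
For every $r\ge1$ there are constants $c(r),\kappa(r)>0$ such that, if
$\alpha_1,\ldots,\alpha_r$ are multiplicatively independent algebraic numbers
and $D=[\QQ(\alpha_1,\ldots,\alpha_r):\QQ]$, then
\[
h(\alpha_1)\cdots h(\alpha_r)\ge c(r)D^{-1}(\log3D)^{-\kappa(r)}.
\]
\end{lemma}

The next statement is Heath-Brown's bound~\cite[Theorem~1]{HB} for Heilbronn's
exponential sum. (It is proved there for $p\nmid t$; the sum equals $-1$ for the
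remaining values of $t$.)

\begin{lemma}
\label{lem:Heil}
Uniformly for primes $p$ and integers $t\not\equiv0\bmod{p^2}$, we have
\[
S_p(t)=\sum_{u=1}^{p-1}\e(tu^p/p^2)\ll p^{11/12}.
\]
\end{lemma}

We also use two estimates for sums over shifted primes.

\begin{lemma}
\label{lem:shift}
For $z\ge10$ we have
\[
\sum_{p\le z}\frac{\varrho(p-1)^2}{p}\ll\log\log z
\qquad\text{and}\qquad
\sum_{p\le z}\frac{\varphi(p-1)}{p^2}\gg\log\log z.
\]
\end{lemma}

\begin{proof}
By the Brun--Titchmarsh theorem~\cite[Theorem~6.6]{IwKow} and partial
summation, the sum of $1/p$ over the primes $p\le z$ with $p\equiv1\bmod m$ is
$O(\varphi(m)^{-1}\log\log z)$. Grouping pairs of divisors by their least
common multiple, we have $\varrho(n)^2\le\sum_{m\mid n}\tau(m)^2m^{-1/2}$. The
first bound follows, since $\sum_m\tau(m)^2m^{-1/2}/\varphi(m)$ converges.
As $n/\varphi(n)\ll\varrho(n)$, it also gives
$\sum_{p\le z}1/\varphi(p-1)\ll\log\log z$. The second bound now follows from
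the Cauchy inequality
\[
\biggl(\,\sum_{p\le z}\frac1p\biggr)^2\le
\sum_{p\le z}\frac{\varphi(p-1)}{p^2}\sum_{p\le z}\frac1{\varphi(p-1)}.
\qedhere
\]
\end{proof}

\subsection{Multiplicative orders}

We require a bound for the tail of Romanoff's series~\cite{Rom} that is uniform
in the base.

\begin{lemma}
\label{lem:Rom}
Fix $A\ge1$. For every prime $p\ge11$ and every $y\ge p^{1/2}$, we have
\[
\sum_{m>y,~p\nmid m}\frac1{m\,t_m(p)}\ll(\log y)^{-A},
\]
where the implied constant depends only on $A$.
\end{lemma}

\begin{proof}
For $u\ge1$ put $D_u=\prod_{j\le u}(p^j-1)$, so that $\log D_u\le u^2\log p$.
Every $m$ with $t_m(p)\le u$ divides $D_u$, and
\[
\sum_{m\mid D_u}\frac1m\le\frac{D_u}{\varphi(D_u)}\ll\log(2u\log p).
\]
Let $E=(\log y)^{A+1}$. Splitting the values of $t_m(p)$ into dyadic ranges, we
see that the terms with $t_m(p)>E$ contribute
$O(E^{-1}\log(2E\log p))$, which is $O((\log y)^{-A})$.

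The number $\omega$ of prime factors of $D_E$ is $O((\log y)^{2A+3})$. With
$\sigma=1/(4A+6)$, the remaining terms therefore contribute at most
\[
\sum_{m\mid D_E,~m>y}\frac1m
\le y^{-\sigma}\prod_{\ell\mid D_E}\left(1-\ell^{\sigma-1}\right)^{-1}
\le y^{-\sigma}\exp(O(\omega^\sigma))\ll y^{-\sigma/2}.
\qedhere
\]
\end{proof}

\subsection{Generic exponents}

Put
\[
\eps=\frac1{50k^2}\qquad\text{and}\qquad T=N^{1/(2k)}.
\]
We say that $\bn\in\cN(N)$ is \emph{generic} if, for vectors $\bj\in\ZZ^k$,
\begin{align}
\label{eq:G1}
\bj\cdot\bn&\ne0 &&\text{whenever }0<\|\bj\|\le T,\\
\label{eq:G2}
|\bj\cdot\bn|&>N^{1-1/(4k)} &&\text{whenever }0<\|\bj\|\le N^{5\eps},\\
\label{eq:G3}
n_k-n_{k-1}&\ge N^{1-\eps}.
\end{align}
These conditions fail for $O(T^kN^{k-1})$, $O(N^{5k\eps+k-1/(4k)})$ and
$O(N^{k-\eps})$ vectors, respectively. Thus all but $O(N^{k-\eps})$ elements of
$\cN(N)$ are generic.

\begin{lemma}
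\label{lem:degree}
Let $\bn$ be generic and $r\in\{1,2\}$. If $\alpha_1,\ldots,\alpha_r$ are
multiplicatively independent roots of $f_\bn$, then
\[
[\QQ(\alpha_1,\ldots,\alpha_r):\QQ]\gg N^{r(1-2\eps)}.
\]
\end{lemma}

\begin{proof}
If $f(\alpha)=0$, then $|c_k|_v\max\{1,|\alpha|_v\}^{n_k-n_{k-1}}$ is at most
$\sum_i|c_i|$ at every archimedean place $v$, and at most $1$ at every other
place. By the product formula and~\eqref{eq:G3} we get
$h(\alpha)\ll N^{\eps-1}$. By Lemma~\ref{lem:AD}, the degree $D$ in question
satisfies $D^{1+\eps}\gg N^{r(1-\eps)}$.
\end{proof}

\subsection{Common factors and irreducibility}

In characteristic zero, much more is known about common factors of lacunary
polynomials than the next lemma gives; see~\cite{FGS}. What matters for us is
that the bound does not depend on the field.

\begin{lemma}
\label{lem:slab}
Let $\KK$ be a field, and let $A,B\in\KK[X_1,\ldots,X_k]$ be coprime
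nonconstant polynomials of total degree at most $k$. If $\bn$ is generic, then
the greatest common divisor of
\[
A(X^{n_1},\ldots,X^{n_k})\qquad\text{and}\qquad B(X^{n_1},\ldots,X^{n_k})
\]
in $\KK[X,X^{-1}]$ has degree $O(N/T)$, where the implied constant depends only
on $k$.
\end{lemma}

\begin{proof}
Put $H=\lfloor T\rfloor$, $D=kH$, $a=\deg A$ and $b=\deg B$. Let $V_j$ be the
space of polynomials of total degree at most $j$. Since $A$ and $B$ are coprime,
$AV_{D-a}\cap BV_{D-b}=ABV_{D-a-b}$. Hence the codimension of
$AV_{D-a}+BV_{D-b}$ in $V_D$ is
\[
\binom{D+k}k-\binom{D-a+k}k-\binom{D-b+k}k+\binom{D-a-b+k}k\le CH^{k-2}
\]
for some constant $C=C(k)$.

By~\eqref{eq:G1}, the $(H+1)^k$ integers $\bj\cdot\bn$ with
$\bj\in\{0,\ldots,H\}^k$ are distinct. They lie in $[0,kHN]$. Divide this
interval into $\lfloor H^2/C\rfloor$ equal parts, each of length $O(N/T)$. One
part contains more than $CH^{k-2}$ of these integers, so some nontrivial linear
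combination $P$ of the corresponding monomials $X_1^{j_1}\cdots X_k^{j_k}$ lies
in the ideal $(A,B)$. Then $P(X^{n_1},\ldots,X^{n_k})$ is a nonzero Laurent
polynomial of degree $O(N/T)$, and it is a multiple of the greatest common
divisor.
\end{proof}

\begin{cor}
\label{cor:recip}
If $\bn$ is generic, then uniformly for $\zeta\in\CC^*$ the greatest common
divisor of $f_\bn(X)$ and $f_\bn(\zeta/X)$ has degree $O(N/T)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:slab} with
\[
A=c_0+c_1X_1+\cdots+c_kX_k,\qquad
B=X_1\cdots X_k\,A(\zeta^{n_1}/X_1,\ldots,\zeta^{n_k}/X_k).
\]
Both have degree one in each variable, and they are not proportional. So the
irreducible polynomial $A$ does not divide $B$.
\end{proof}

The following statement is a form of Schinzel's irreducibility theorem. We
include a proof, which uses the method of~\cite{Lju,Sch1}.

\begin{lemma}
\label{lem:irred}
If $\bn$ is generic, then $g_\bn$ is irreducible and $d_\bn=n_k+O(N/T)$.
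\end{lemma}

\begin{proof}
The cyclotomic part of $f$ divides both $f(X)$ and $f(1/X)$, so the estimate for
$d$ follows from Corollary~\ref{cor:recip}. In particular, $d>0$
by~\eqref{eq:G3}. Moreover,
\begin{equation}
\label{eq:norecip}
f(1/\alpha)\ne0\qquad\text{for every root $\alpha$ of $g$},
\end{equation}
for otherwise the minimal polynomial of $\alpha$, whose degree is
$\gg N^{1-2\eps}$ by Lemma~\ref{lem:degree}, would divide $f(X)$ and $f(1/X)$.

Suppose that $g=g_1g_2$ with nonconstant $g_1,g_2\in\ZZ[X]$, and put
$w(X)=g_1(1/X)f(X)/g_1(X)$. Then $w\in\ZZ[X,X^{-1}]$ and
\begin{equation}
\label{eq:ww}
w(X)w(1/X)=f(X)f(1/X).
\end{equation}
We claim that $w=\pm X^jf(X^{\pm1})$ for some $j$. This
contradicts~\eqref{eq:norecip}, because $w$ vanishes at the roots of $g_2$ and
at the reciprocals of the roots of $g_1$.

Comparing constant terms in~\eqref{eq:ww}, we see that $w$ has at most
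$\sum_ic_i^2$ terms. After multiplying by a power of $X$, we may write
$w=b_0+b_1X^{m_1}+\cdots+b_sX^{m_s}$ with $s\ll1$. Put
$\mathbf v=(n_1,\ldots,n_k,m_1,\ldots,m_s)$, and let $\Lambda$ be the
$\QQ$-span of the integer vectors of norm at most $2$ that are orthogonal to
$\mathbf v$. There are $O(1)$ possibilities for $\Lambda$. Let
$\gamma_1,\ldots,\gamma_{k+s}$ be the images of the standard basis in the free
abelian group $\Gamma=\ZZ^{k+s}/(\Lambda\cap\ZZ^{k+s})$, and put $\gamma_0=0$.
The scalar product with $\mathbf v$ induces a homomorphism
$\pi:\Gamma\to\ZZ$. The elements $\gamma_1,\ldots,\gamma_k$ are linearly
independent, as otherwise they satisfy a relation with bounded coefficients,
whose image under $\pi$ violates~\eqref{eq:G1}.

In the group ring $\QQ[\Gamma]$, which is a unique factorization domain, put
\[
F=c_0+\sum_{i=1}^kc_i[\gamma_i],\qquad
W=b_0+\sum_{j=1}^sb_j[\gamma_{k+j}],
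\]
and let a bar denote the involution $[\gamma]\mapsto[-\gamma]$. By construction,
$\pi$ is injective on the set of differences $\gamma_i-\gamma_j$,
so~\eqref{eq:ww} implies $W\overline W=F\overline F$. In the group ring of a
suitable larger lattice, $F$ takes the form $c_0+c_1Y_1^r+\cdots+c_kY_k^r$ with
independent variables $Y_i$ and some $r\ge1$. This polynomial is irreducible by
Eisenstein's criterion, hence $F$ is irreducible in $\QQ[\Gamma]$. Since $W$ and
$\overline W$ have the same number of irreducible factors, $W$ is a unit times
$F$ or $\overline F$, and the unit must have the form $\pm[\gamma]$. Applying
$\pi$ proves the claim.
\end{proof}

\section{Multiple roots modulo primes}

Put $z=(\log N)^{1/3}$, and let $\cL$ be the set of primes $p\le z$ with
$p>\max\{10,|c_0|,\ldots,|c_k|\}$. In this section $p\in\cL$, and roots are
taken in $\overline\FF_p^{\,*}$. We write $\partial=X\,d/dX$ and
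$\eta^\bn=(\eta^{n_1},\ldots,\eta^{n_k})$. The quantities
\[
f_\bn(\eta)=c_0+\sum_{i=1}^kc_i\eta^{n_i},\qquad
\partial f_\bn(\eta)=\sum_{i=1}^kc_in_i\eta^{n_i}
\]
make sense for all $\bn\in\ZZ^k$, and $\eta$ is a multiple root when both vanish.

Let $R_p^*(\bn)$ be the number of roots of $f_\bn$ in $\FF_p^*$, and let
$R_p(\bn)$ be the number of those that generate $\FF_p^*$. Let $Z_p(\bn)$ be the
number of generators of $\FF_p^*$ that are multiple roots. The first two
functions have period $p-1$, and the third has period $p(p-1)$.

We make frequent use of the following observation. If $\bn$ is fixed modulo a
multiple of $p-1$ that is coprime to $p$, then it is still uniformly distributed
modulo $p$, and for $\xi\in\FF_p^*$ the value $\partial f(\xi)$ is a nonzero
linear form in $\bn\bmod p$. In particular, the conditional mean of $Z_p$ is
$R_p/p$. If $\xi,\eta\in\FF_p^*$ are roots of $f$ with $\xi^\bn\ne\eta^\bn$,
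then the two forms are linearly independent, because the coefficients of each
add up to $-c_0\ne0$.

\subsection{Bounds on character sums and on the number of roots}

\begin{lemma}
\label{lem:Fourier}
We have $\EE R_p=\varphi(p-1)\left(p^{-1}+O(p^{-2})\right)$, and
$\widehat R_p(\bth)\ll p^{(1-k)/2}$ for every $\bth\ne\mathbf0$.
\end{lemma}

\begin{proof}
We may assume that $(p-1)\bth=\mathbf0$. For a generator $\xi$, let $\chi_i$ be
the multiplicative character with $\chi_i(\xi)=\e(-\theta_i)$. The contribution
of $\xi$ to $\widehat R_p(\bth)$ is
\[
\frac1{p(p-1)^k}\sum_{t\in\FF_p}\e(tc_0/p)
\prod_{i=1}^k\sum_{u\in\FF_p^*}\chi_i(u)\e(tc_iu/p).
\]
The term $t=0$ gives $1/p$ if $\bth=\mathbf0$, and $0$ otherwise. For $t\ne0$,
the $i$-th inner sum is $\overline\chi_i(tc_i)$ times a Gauss sum, so the sum
over $t\ne0$ is, up to a factor of modulus one, a product of $k+1$ Gauss sums.
Each has modulus at most $p^{1/2}$, so these terms give $O(p^{-(k+1)/2})$. It
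remains to sum over $\xi$.
\end{proof}

The first part of the next proof is the argument of~\cite[Lemma~7]{CFKLLS}.

\begin{lemma}
\label{lem:RR}
We have $\EE[R_pR_p^*]\ll p^{1-1/(3k)}$.
\end{lemma}

\begin{proof}
Suppose first that $\gcd(n_i,p-1)\le p^{1/2}$ for $1\le i\le k$, and put
$H=\lfloor p^{1/(3k)}\rfloor$. By Dirichlet's theorem there are integers
$1\le t\le H^k$ and $r_i\equiv tn_i\bmod{(p-1)}$ with $|r_i|\le p/H$. As
$t<(p-1)p^{-1/2}$, no $r_i$ is zero. Hence, for each $x\in\FF_p^*$, the function
\[
y\mapsto f(xy^t)=c_0+\sum_{i=1}^kc_ix^{n_i}y^{r_i}
\]
is given by a nonzero Laurent polynomial, which has at most $2p/H$ roots in
$\FF_p^*$. There are exactly $(p-1)R_p^*$ pairs $(x,y)$ with $f(xy^t)=0$, so
$R_p^*\le2p/H$. Since $\EE R_p\ll1$, such $\bn$ contribute $O(p/H)$.

For each $i$, the probability that $\gcd(n_i,p-1)>p^{1/2}$ is at most
$\tau(p-1)p^{-1/2}$. Given $n_i$, a generator $\xi$ is a root with probability
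at most $1/(p-1)$, as one sees by varying another exponent. Using $R_p^*<p$, we
find that the remaining $\bn$ contribute $O(\tau(p-1)p^{1/2})$.
\end{proof}

\subsection{The second moment}

The correlation between two primes $p$ and $q$ is governed by
$\gcd(p-1,q-1)$. As in the square sieve argument of Banks and
Shparlinski~\cite{BaSh}, we sort the pairs of primes by this quantity and sum
with the help of the Brun--Titchmarsh theorem. A related second moment appears
in the work of J\"arviniemi and Ter\"av\"ainen~\cite{JaTe}.

\begin{lemma}
\label{lem:var}
The function $Z=\sum_{p\in\cL}Z_p$ satisfies
\[
\EE Z\asymp\log\log z\qquad\text{and}\qquad\Var Z\ll\log\log z.
\]
\end{lemma}

\begin{proof}
Since $\EE Z_p=\EE R_p/p$, the first estimate follows from
Lemmas~\ref{lem:shift} and~\ref{lem:Fourier}.

Next, we show that
\begin{equation}
\label{eq:diag}
\EE Z_p^2\ll\varrho(p-1)/p.
\end{equation}
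The pairs of generators $(\xi,\eta)$ with $\xi^\bn\ne\eta^\bn$ contribute at
most $p^{-2}\EE R_p^2\ll1/p$, by Lemma~\ref{lem:RR}. If $\xi/\eta$ has order
$\delta$, then the conditions $\xi^\bn=\eta^\bn$ and $f(\xi)=0$ force $\delta$
to divide $n_2,\ldots,n_k$, and they determine $n_1$ modulo $p-1$ in terms of
these exponents. As $k\ge3$, the remaining pairs contribute at most
\[
\frac1p\sum_{\delta\mid p-1}\varphi(\delta)\delta^{1-k}\le\frac{\varrho(p-1)}p.
\]

Now let $p<q$ be primes in $\cL$, and put $m=\gcd(p-1,q-1)$. The period of $Z_p$
is coprime to $q$, hence
\[
\Cov(Z_p,Z_q)=q^{-1}\Cov(Z_p,R_q).
\]

If $p\nmid q-1$, then in the same way $\Cov(Z_p,R_q)=p^{-1}\Cov(R_p,R_q)$. Write
$p-1=im$ and $q-1=jm$. By Parseval's identity and Lemma~\ref{lem:Fourier},
\[
|\Cov(Z_p,Z_q)|\le\frac1{pq}\sum_{\substack{\bth\ne\mathbf0\\m\bth=\mathbf0}}
\bigl|\widehat R_p(\bth)\widehat R_q(\bth)\bigr|
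\ll\frac{m^k}{(pq)^{(k+1)/2}}\ll\frac1{p\,ij^2}.
\]
For fixed $p$, the prime $q$ is determined by $i\mid p-1$ and $j\ge1$, so these
terms add up to $O(\varrho(p-1)/p)$.

If $p\mid q-1$, then the periods of $Z_p$ and $R_q$ have greatest common divisor
$pm$. Write $q-1=jpm$. By Parseval's identity, the Cauchy inequality,
Lemma~\ref{lem:Fourier} and~\eqref{eq:diag},
\[
|\Cov(Z_p,Z_q)|\ll\frac1q\left(\frac{\varrho(p-1)}p\right)^{1/2}
\left(\frac{(pm)^k}{q^{k-1}}\right)^{1/2}
\ll\frac{\varrho(p-1)^{1/2}}{p\,m^{1/2}j^2}.
\]
Summing over $m\mid p-1$ and $j\ge1$ gives $O(\varrho(p-1)^{3/2}/p)$.

Altogether $\Var Z\ll\sum_{p\le z}\varrho(p-1)^2/p$, and Lemma~\ref{lem:shift}
completes the proof.
\end{proof}

\subsection{Multiple roots of large order}

For $a\in\FF_p$ and $\bn'=(n_2,\ldots,n_k)$, put
\begin{equation}
\label{eq:W}
W_{a,\bn'}(X)=c_0b_0+\sum_{i=2}^kc_ib_iX^{n_i}\in\FF_p[X],\qquad
b_i=n_i-a\quad(i=0,2,\ldots,k).
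\end{equation}
If $n_1\equiv a\bmod p$, then $W_{a,\bn'}=\partial f_\bn-af_\bn$, so every
multiple root of $f_\bn$ is a root of $W_{a,\bn'}$. The map from
$(a,\bn'\bmod p)$ to $\bb=(b_0,b_2,\ldots,b_k)$ is a linear bijection of
$\FF_p^k$. In particular, for $\bn\in\cN(N)$ we have $\bb\ne\mathbf0$ and
$W_{a,\bn'}\ne0$.

The last step of the next proof is modeled on Ekedahl's sieve~\cite{Eke}.

\begin{lemma}
\label{lem:large}
There are $O(N^k(\log N)^{-1/3})$ vectors $\bn\in\cN(N)$ such that, modulo some
$p\in\cL$, the polynomial $f_\bn$ has a multiple root of multiplicative order
greater than $N^{1/2}$.
\end{lemma}

\begin{proof}
Fix $p$, and consider first a multiple root $\eta$ of order $M$ with
$N^{1/2}<M\le N$. Up to conjugation over $\FF_p$, there are
$\varphi(M)/t_M(p)$ choices for $\eta$. Fix also the class
$(a_1,\ldots,a_k)\ne\mathbf0$ of $\bn$ modulo $p$. The values $u_i=\eta^{n_i}$
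satisfy
\[
\sum_{i=1}^kc_iu_i=-c_0,\qquad\sum_{i=1}^ka_ic_iu_i=0.
\]
This system has no solution if the $a_i$ are all equal. If $a_i\ne a_j$, it
determines $n_i$ and $n_j$ modulo $M$ in terms of the other exponents. By
Lemma~\ref{lem:Rom} with $A=k+2$, the number of such $\bn$ is at most
\[
p^k\sum_{M>N^{1/2},~p\nmid M}\frac{\varphi(M)}{t_M(p)}\,N^{k-2}
\left(\frac{2N}M\right)^2\ll\frac{p^kN^k}{(\log N)^{k+2}}.
\]

If $M>N$, then $\eta$ has degree greater than $\log N/\log p$ over $\FF_p$. For
fixed $a$ and $\bn'$, the nonzero polynomial $W_{a,\bn'}$ has at most
$N\log p/\log N$ irreducible factors of such degree. A factor whose roots have
order $M>N$ divides $f_\bn$ for at most one $n_1\le N$. This case thus accounts
for at most $N^kp\log p/\log N$ vectors. The result follows on summing over
$p\le z$.
\end{proof}

\subsection{Defective double roots}

Let $\bn\in\cN(N)$ and $p\in\cL$, and let $\xi$ be one of the generators counted
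by $Z_p(\bn)$. We represent $\xi$ by an integer, and note that $\xi^p$ is well
defined modulo $p^2$. We call the pair $(p,\xi)$ \emph{defective} for $\bn$ if at
least one of the following holds:
\begin{itemize}
\item[(i)] $\partial^2f_\bn(\xi)\equiv0\bmod p$;
\item[(ii)] $f_\bn(\xi^p)\equiv0\bmod{p^2}$;
\item[(iii)] $f_\bn$ has a multiple root $\eta\in\FF_p^*$ with $\eta\ne\xi$;
\item[(iv)] $f_\bn$ has a multiple root $\eta\notin\FF_p$ of order at most
$N^{1/2}$.
\end{itemize}
For trinomials, the role of $p$-th powers modulo $p^2$ as in (ii) has been
studied by Boyd, Martin and Thom~\cite{BMT}.

\begin{lemma}
\label{lem:defect}
The number of triples $(\bn,p,\xi)$ such that $\bn\in\cN(N)$ and $(p,\xi)$ is
defective for $\bn$ is $O(N^k)$.
\end{lemma}

\begin{proof}
The series $\sum_n\tau(n)/(n\log^3n)$ converges. So it suffices to show, for
fixed $p$, that each condition accounts for
\begin{equation}
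\label{eq:goal}
O\left(\frac{N^k\tau(p-1)}{p(\log p)^3}\right)
\end{equation}
pairs $(\bn,\xi)$. In the first three cases we bound the mean of a function of
period $p(p-1)$ and appeal to~\eqref{eq:box}.

\smallskip
(i) Fix $\bn$ modulo $p-1$ and a root $\xi$. Then $\partial^2f(\xi)$ is a
nondegenerate quadratic form in the $k\ge3$ variables $n_i\bmod p$. Such a form
does not vanish identically on a hyperplane, so it has at most $2p^{k-2}$ zeros
with $\partial f(\xi)=0$. The mean is at most $2p^{-2}\EE R_p\ll p^{-2}$.

\smallskip
(ii) The powers $\xi^{pn_i}$ are independent and uniformly distributed on the
group of $p$-th powers in $(\ZZ/p^2\ZZ)^*$. Multiplying the congruence by a
further element of this group, we see that it holds with probability
\[
\frac1{p^2(p-1)^{k+1}}\sum_{t\bmod{p^2}}\prod_{i=0}^kS_p(tc_i).
\]
The term $t=0$ gives $p^{-2}$. For the other terms we apply Lemma~\ref{lem:Heil}
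to $k-1$ factors, and the Cauchy inequality and the identity
$\sum_t|S_p(tc_i)|^2=p^2(p-1)$ to the other two. The probability is therefore
$O(p^{-2}+p^{-1-(k-1)/12})=O(p^{-7/6})$. The congruence depends only on $\bn$
modulo $p-1$, so the condition $\partial f(\xi)=0$ contributes a further factor
$1/p$. Summing over $\xi$, we find that the mean is $O(p^{-7/6})$.

\smallskip
(iii) Since $\gcd(n_1,\ldots,n_k)=1$, we have $\xi^\bn\ne\eta^\bn$. The mean
number of pairs of multiple roots $(\xi,\eta)$ with this property is at most
$p^{-2}\EE[R_pR_p^*]$, which is $O(p^{-1-1/(3k)})$ by Lemma~\ref{lem:RR}.

\smallskip
(iv) For $\eta\in\overline\FF_p^{\,*}$, let $M(\eta)$ be its order, let
$e(\eta)=t_{M(\eta)}(p)$ be its degree, and let
\[
m(\eta)=M(\eta)/\gcd(M(\eta),p-1)
\]
be the order of $\eta^{p-1}$. In the notation of~\eqref{eq:W}, call $\eta$
\emph{eligible} for $(a,\bn')$ if
\[
\bb\ne\mathbf0,\qquad M(\eta)\le N^{1/2},\qquad W_{a,\bn'}(\eta)=0,\qquad
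(\eta^{n_2},\ldots,\eta^{n_k})\notin\FF_p^{k-1}.
\]
A root $\eta$ as in (iv) is eligible when $a\equiv n_1\bmod p$. Indeed, if the
last condition failed, then $f(\eta)=0$ would give $\eta^{n_1}\in\FF_p$, and
then $\eta\in\FF_p$ because the exponents are coprime. Put
\[
\nu(a,\bn')=\bigl|\{\xi\in\FF_p^*:W_{a,\bn'}(\xi)=0\}\bigr|,\qquad
w(a,\bn')=\sum_{\eta~\text{eligible}}\frac1{e(\eta)m(\eta)}.
\]

Fix $a$, $\bn'$ and a generator $\xi$ counted by $\nu$. The conditions
$n_1\equiv a\bmod p$ and $f(\xi)=0$ confine $n_1$ to one class modulo $p(p-1)$.
If also $f(\eta)=0$ for a given eligible $\eta$, then $n_1$ is confined to one
class modulo $p(p-1)m(\eta)\le N$. The $e(\eta)$ conjugates of $\eta$ are all
eligible and impose the same condition. Hence the number of pairs $(n_1,\xi)$
satisfying (iv) is at most
\[
\frac{2N}{p(p-1)}\,\nu\min\{1,w\}\le\frac{2N}{p(p-1)}\,\nu w^{1/2}.
\]
Let $\langle\,\cdot\,\rangle$ denote the average over $a\in\FF_p$ and
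$\bn'\in[1,N]^{k-1}$. By the Cauchy inequality, the number of pairs $(\bn,\xi)$
satisfying (iv) is
\begin{equation}
\label{eq:CS}
O\left(N^kp^{-1}\langle\nu^2\rangle^{1/2}\langle w\rangle^{1/2}\right).
\end{equation}
Both averages are sums of frequencies of events with period at most $N$. As
in~\eqref{eq:box}, we may replace these frequencies by probabilities at the cost
of a factor $2^{k-1}$. Then $\bb$ is uniform on $\FF_p^k$ and independent of
$\bn'$ modulo any integer coprime to $p$.

For $\xi,\xi'\in\FF_p^*$, the linear forms $W(\xi)$ and $W(\xi')$ in $\bb$ are
independent unless the order $\delta$ of $\xi/\xi'$ divides $n_2,\ldots,n_k$.
Therefore
\begin{equation}
\label{eq:nu}
\langle\nu^2\rangle\ll1+\sum_{\delta\mid p-1}\varphi(\delta)\delta^{1-k}
\ll\tau(p-1).
\end{equation}

The probability that a given $\eta$ is eligible is at most
$\min\{p^{-2},M(\eta)^{-1}\}$. For the first bound, fix $\bn'$ modulo $M(\eta)$
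with some $\eta^{n_i}\notin\FF_p$, and note that the $\FF_p$-linear map
$\bb\mapsto W(\eta)$ has rank at least two. For the second, fix
$\bb\ne\mathbf0$. Either $W$ is a nonzero constant, or $b_i\ne0$ for some
$i\ge2$, and then $W(\eta)=0$ determines $n_i$ modulo $M(\eta)$ in terms of the
other exponents.

There are at most $(p-1)\varphi(m)$ elements with $m(\eta)=m$. By the first
bound, those with $m\le p^{1/2}$ contribute $O(p^{-1/2})$ to $\langle w\rangle$.
For $m>p^{1/2}$ we use the second bound. Here $M(\eta)=m\delta$ for some
$\delta\mid p-1$, there are at most $m\delta$ elements of this order, and
$e(\eta)\ge t_m(p)$. By Lemma~\ref{lem:Rom} with $A=6$,
\[
\langle w\rangle\ll p^{-1/2}+\tau(p-1)\sum_{m>p^{1/2},~p\nmid m}
\frac1{m\,t_m(p)}\ll\frac{\tau(p-1)}{(\log p)^6}.
\]
Inserting this and~\eqref{eq:nu} into~\eqref{eq:CS}, we obtain~\eqref{eq:goal}.
\end{proof}

\section{The proofs}

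\subsection{Proof of Theorem~\ref{thm:Sd}}

Put $\mu=\EE Z$, so that $\mu\asymp\log\log\log N$. The function $Z$ has period
$\prod_{p\in\cL}p(p-1)\le\exp(O(z))\le N$. By Lemma~\ref{lem:var}, Chebyshev's
inequality and~\eqref{eq:box}, we have $Z(\bn)\ge\mu/2$ for all but $O(N^k/\mu)$
vectors $\bn\in\cN(N)$. By Lemma~\ref{lem:defect}, all but $O(N^k/\mu)$ vectors
have fewer than $\mu/2$ defective pairs. We discard these exceptions, those of
Lemma~\ref{lem:large}, and the vectors that are not generic. In total,
$O(N^k/\log\log\log N)$ vectors have been removed.

Fix any remaining $\bn$. By Lemma~\ref{lem:irred}, the polynomial $g$ is
irreducible, and
\begin{equation}
\label{eq:d}
d=n_k+O(N/T).
\end{equation}
Moreover, there are a prime $p\in\cL$ and an integer $\xi$ such that, modulo
$p$, the only multiple root of $f$ is $\xi$, its multiplicity is two, and
$f(\xi^p)\not\equiv0\bmod{p^2}$.

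We first construct a transposition. As $p\nmid c_0c_k$, Hensel's lemma gives a
factorization
\begin{equation}
\label{eq:Hensel}
f=f_1f_2\qquad\text{in }\ZZ_p[X],
\end{equation}
where $f_1\equiv(X-\xi)^2\bmod p$ is monic of degree two, and $f_2$ has unit
leading coefficient and a separable reduction that does not vanish at $\xi$.
Since $p$ divides $f_1(\xi^p)$ exactly once, $f_1(X+\xi^p)$ is an Eisenstein
polynomial. Its splitting field is a ramified quadratic extension of $\QQ_p$,
whereas that of $f_2$ is unramified. Thus inertia at $p$ interchanges the roots
$\alpha,\beta$ of $f_1$ and fixes all other roots of $f$. Because $p>3$, every
root of unity in a quadratic extension of $\QQ_p$ has order coprime to $p$, and
so is fixed by inertia. Hence $\alpha$ and $\beta$ are roots of $g$, and the
transposition $(\alpha\,\beta)$ belongs to $G$.

Next, we show that $\alpha$ and $\beta$ are multiplicatively independent.
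Suppose that $\alpha^r\beta^s=1$ with $(r,s)\ne(0,0)$. Then also
$\alpha^s\beta^r=1$, so that
\[
(\alpha\beta)^{r+s}=(\alpha/\beta)^{r-s}=1,
\]
and one of $\alpha/\beta$ and $\alpha\beta$ is a root of unity. In the first
case, $\alpha/\beta$ has order coprime to $p$ and reduces to $1$, which gives
the contradiction $\alpha=\beta$. In the second case, $\zeta=\alpha\beta$ lies
in $\QQ_p$, so $\zeta^{p-1}=1$. Every conjugate of $\alpha$ over $\QQ(\zeta)$ is
then a common root of $f(X)$ and $f(\zeta/X)$. By Lemma~\ref{lem:degree}, the
number of these conjugates is at least
\[
d/(p-1)\gg N^{1-2\eps}/\log N.
\]
This contradicts Corollary~\ref{cor:recip}, since $2\eps<1/(2k)$.

Call two roots of $g$ equivalent if they are equal or are interchanged by a
transposition in $G$. This is an equivalence relation, and it is preserved by
$G$. As $G$ is transitive, the classes, which we call blocks, have a common
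size $m$. Let $b=d/m$ be their number. Every conjugate of $\beta$ over
$\QQ(\alpha)$ lies in the block of $\alpha$, so Lemma~\ref{lem:degree} gives
\[
N^{2-4\eps}\ll[\QQ(\alpha,\beta):\QQ]\le dm=d^2/b\le N^2/b.
\]
Therefore
\begin{equation}
\label{eq:b}
b\ll N^{4\eps}.
\end{equation}
If $b=1$, then $G$ contains every transposition and we are done.

Suppose that $b>1$ and that~\eqref{eq:gcd} holds. By Minkowski's theorem, $G$ is
generated by the inertia groups of finite primes. So some inertia group $I$, at
a prime $\ell$, has an orbit consisting of $t\ge2$ blocks. Let $U$ be the union
of these blocks. Then $U$ is stable under $I$, it has $td/b$ elements, and none
of them is fixed by $I$. We view the roots in $\overline\QQ_\ell$, with $I$
induced by the automorphisms that fix the maximal unramified extension
$\QQ_\ell^{\mathrm{ur}}$. Let $v$ be the valuation with $v(\ell)=1$.
By~\eqref{eq:gcd}, there are indices $i<j$ with
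\begin{equation}
\label{eq:ij}
\ell\nmid c_ic_j(n_j-n_i).
\end{equation}

Consider the elements of $U$ of valuation zero. A root of $f$ that reduces to a
simple root modulo $\ell$ lies in $\QQ_\ell^{\mathrm{ur}}$, so these elements
reduce to nonzero multiple roots. Their number is thus at most twice the degree
of $\gcd(f,\partial f)$ in $\FF_\ell[X,X^{-1}]$. By~\eqref{eq:ij}, the
polynomials
\[
c_0+c_1X_1+\cdots+c_kX_k\qquad\text{and}\qquad
c_1n_1X_1+\cdots+c_kn_kX_k
\]
have degree one over $\FF_\ell$ and are not proportional. Hence, by
Lemma~\ref{lem:slab}, the set $U$ has $O(N/T)$ elements of valuation zero.

The other elements of $U$ belong to the edges of nonzero slope in the
$\ell$-adic Newton polygon of $f$. Such an edge $E$ lies above an interval
$[n_{r},n_{s}]$, where $r=r_E$ and $s=s_E$, and it corresponds to $n_s-n_r$ roots
of valuation $(v(c_r)-v(c_s))/(n_s-n_r)$. Let $u_E$ be the number of these roots
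in $U$. Their product is fixed by $I$, so it has integral valuation. Let $Q\ll1$
be a positive common multiple of all the nonzero differences $v(c_r)-v(c_s)$.
It follows that
\[
Qu_E=\lambda_E(n_{s_E}-n_{r_E})\qquad\text{with}\qquad
\lambda_E\in\{0,1,\ldots,Q\}.
\]
Since $td/b=|U|=\sum_Eu_E+O(N/T)$ and $t\le b$, we derive from~\eqref{eq:d} that
\begin{equation}
\label{eq:final}
tQn_k-b\sum_E\lambda_E(n_{s_E}-n_{r_E})\ll bN/T.
\end{equation}

The left side of~\eqref{eq:final} has the form $\bj\cdot\bn$ with
$\bj\in\ZZ^k$ and $\|\bj\|\ll b$. To see that $\bj\ne\mathbf0$, express this
linear form in the gaps $n_1-n_0,\ldots,n_k-n_{k-1}$. By~\eqref{eq:ij}, the
interval $[n_{j-1},n_j]$ lies below the horizontal edge of the Newton polygon,
so the coefficient of $n_j-n_{j-1}$ is $tQ\ne0$. In view of~\eqref{eq:b}, we
have found a vector with
\[
0<\|\bj\|\ll N^{4\eps}\qquad\text{and}\qquad
|\bj\cdot\bn|\ll N^{1+4\eps-1/(2k)}.
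\]
As $4\eps<1/(4k)$, this contradicts~\eqref{eq:G2}. Hence $b=1$, and the theorem
is proved.

\subsection{Proof of Theorem~\ref{thm:transp}}

We discard the same vectors as in the proof of Theorem~\ref{thm:Sd}. In that
proof, the condition~\eqref{eq:gcd} is used only after~\eqref{eq:b}. So for
every remaining $\bn$, the polynomial $g$ is irreducible, the group $G$ contains
a transposition, and the factorization~\eqref{eq:Hensel} holds for some
$p\le(\log N)^{1/3}$. The discriminant of $f_2$ and the resultant of $f_1$ and
$f_2$ are units in $\ZZ_p$. The discriminant of $f_1$ has valuation one, because
$p$ is odd and $f_1$ is a translate of an Eisenstein polynomial. Hence $p$
divides the discriminant of $f$ exactly once. Finally, the discriminant of $g$
is not a square, since $G$ contains an odd permutation.

\end{document}
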